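\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\p}{\vec p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sc}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Classification for critical anisotropic equations]{Symmetry and classification of the nonnegative solutions of critical anisotropic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonnegative finite energy solutions of the equation $-\sum_{i=1}^n\partial_{x_i}(|\partial_{x_i}u|^{p_i-2}\partial_{x_i}u)=u^{p^*-1}$ in $\R^n$, which governs the extremal functions of Troisi's anisotropic Sobolev inequality. No explicit solution is known when the $p_i$ differ. For $n=2$ and all admissible exponents, we prove that the solution is unique up to translation and scaling. In every dimension, if all $p_i$ are less than $p^*$ and at most one exceeds $2$, we prove that each solution is a finite sum of solutions which are symmetric and monotone in every variable. For $n\ge3$, we also prove uniqueness of the extremal functions when the $p_i$ are at most $2$ and close to each other.
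\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Fix $n\ge2$ and exponents $\p=(p_1,\dots,p_n)\in(1,\infty)^n$ with $\sum_i1/p_i>1$. The subject of this paper is the classification of the weak solutions of
\begin{equation}\label{Eq}
\left\{\begin{aligned}&-\Delta_{\p}u=u^{p^*-1}\quad\text{in }\R^n,\\
&u\in D^{1,\p}(\R^n),\quad u\ge0,\quad u\not\equiv0.\end{aligned}\right.
\end{equation}
Here $\Delta_{\p}u:=\sum_i\partial_{x_i}(|\partial_{x_i}u|^{p_i-2}\partial_{x_i}u)$, the space $D^{1,\p}(\R^n)$ is the completion of $C_c^\infty(\R^n)$ for the norm $\sum_i\|\partial_{x_i}u\|_{p_i}$, and
$$p^*:=\frac n{\sum_i1/p_i-1},\qquad p_+:=\max_ip_i,\qquad\alpha_i:=\frac{p^*}{p_i}-1.$$
Note that $\sum_i\alpha_i=p^*$. The problem is invariant under translations and under the scaling
$$\Sc_\lambda u(x):=\lambda u(\lambda^{\alpha_1}x_1,\dots,\lambda^{\alpha_n}x_n),\qquad\lambda>0.$$
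After normalization, it is the Euler--Lagrange equation of the inequality of Troisi~\cite{Tro}
\begin{equation}\label{Troisi}
S_{\p}\,\|u\|_{p^*}^n\le\prod_{i=1}^n\|\partial_{x_i}u\|_{p_i},
\end{equation}
where $S_{\p}>0$ denotes the best constant.

\medskip
For $p_+<p^*$, solutions of \eqref{Eq} were constructed by El~Hamidi--Rakotoson~\cite{ElHRak}. They appear as bubbles in the decompositions of El~Hamidi--V\'etois~\cite{ElHVet}. V\'etois~\cite{Vet2} estimated their decay, and found that they have bounded support in the directions where $p_i$ is large. These works leave open how many solutions there are and what their shape is.

\medskip
We say that a solution $u$ of \eqref{Eq} is \emph{symmetric} if it is even in each variable and $x_i\partial_{x_i}u<0$ a.e.\ in $\{u>0\}$ for all $i$. In the plane, the condition $p_+<p^*$ is automatic, and we obtain a complete answer.

\begin{theorem}\label{Th1}
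Let $n=2$, and let $p_1,p_2>1$ satisfy $1/p_1+1/p_2>1$. Then \eqref{Eq} has a positive symmetric solution $U_{\p}$ such that the solutions of \eqref{Eq} are exactly the functions
$$x\longmapsto\Sc_\lambda U_{\p}(x-y),\qquad\lambda>0,\ y\in\R^2.$$
\end{theorem}

For the Laplace operator, the corresponding classification is that of Caffarelli--Gidas--Spruck~\cite{CGS}. For the $p$--Laplace operator and solutions of finite energy, it is due to Damascelli--Merch\'an--Montoro--Sciunzi~\cite{DMMS}, V\'etois~\cite{Vet3}, and Sciunzi~\cite{Sci}. Ciraolo--Figalli--Roncoroni~\cite{CFR} extended it to smooth uniformly convex norms. The energy assumption was recently removed in these two settings by Zhang~\cite{Zha} and Le~\cite{Le}. In all these results the operator is homogeneous, and the proof identifies the solution with an explicit function. When $p_1\ne p_2$, we have no such function, no rotation invariance, and no reduction to an ordinary differential equation.

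\medskip
The first step towards Theorem~\ref{Th1} works in every dimension.

\begin{theorem}\label{Th2}
Let $n\ge2$. Assume that $p_+<p^*$ and that $p_i>2$ for at most one index $i$. Then every solution of \eqref{Eq} is a finite sum of translates of symmetric solutions whose positivity sets are pairwise disjoint.
\end{theorem}

These assumptions always hold for $n=2$. For $n\ge3$, they allow exponents for which the vanishing phenomenon of~\cite{Vet2} occurs, such as $\p=(2,\dots,2,p_n)$ with $n\ge4$ and $p_n$ slightly smaller than $p^*$. Distant translates of a solution then have disjoint supports, so sums cannot be avoided.

\medskip
For the extremal functions, we prove uniqueness in the plane and on a set of exponents with nonempty interior in each higher dimension.

\begin{theorem}\label{Th3}
For every $n\ge3$ and $p\in(1,2]$, there exists $\eps(n,p)>0$ such that the following holds. Assume that either
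\begin{enumerate}
\item[(i)] $n=2$, or
\item[(ii)] $n\ge3$, $p_+\le2$, and $\max_i|p_i-p|<\eps(n,p)$ for some $p\in(1,2]$.
\end{enumerate}
Then there is a symmetric solution $U_{\p}$ of \eqref{Eq} such that the extremal functions of \eqref{Troisi} are exactly
$$c\,U_{\p}\big(\mu_1(x_1-y_1),\dots,\mu_n(x_n-y_n)\big),\qquad c\ne0,\ \mu_i>0,\ y\in\R^n.$$
\end{theorem}

When all the $p_i$ are equal, the extremal functions were found by Alvino--Ferone--Trombetti--Lions~\cite{AFTL}, and their uniqueness was proved by Cordero-Erausquin--Nazaret--Villani~\cite{CNV}. We are not aware of an earlier uniqueness result with distinct exponents. We do not settle uniqueness for $n\ge3$ outside the range (ii): the proof of Theorem~\ref{Th1} uses the topology of the plane, and the proof of (ii) is by perturbation.

\medskip
Section~\ref{Sec2} relates the extremal functions to the solutions of \eqref{Eq}, and Section~\ref{Sec3} collects regularity properties and integral identities. The operator degenerates wherever one partial derivative vanishes. We therefore use neither $C^1$ regularity nor a strong comparison principle. Their place is partly taken by a gradient estimate for flat solutions, proved in Appendix~\ref{App}.

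\medskip
In Section~\ref{Sec4}, we show that solutions are locally symmetric in each coordinate direction. We follow the method of continuous Steiner symmetrization of Brock~\cite{Bro1,Bro2} (see also De~Regibus--Esposito--Ruiz~\cite{DER} for its use on the whole plane). In Section~\ref{Sec5}, we pass from local to global symmetry by means of a logarithmic estimate on the derivatives. This estimate is in the spirit of Damascelli--Sciunzi~\cite{DamSci}, but it gets its sign from the local symmetry.

\medskip
Theorem~\ref{Th1} is proved in Section~\ref{Sec6}. We show that the nodal domains of the difference of two symmetric solutions are nested around the origin, and that their number inside a fixed curve does not change when one solution is slightly rescaled. Counting nodal domains is a classical route to uniqueness for surfaces (see G\'alvez--Mira~\cite{GalMir}), and our count is analogous to the lap number of Matano~\cite{Mat}. Section~\ref{Sec7} deals with case (ii) of Theorem~\ref{Th3}.

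\section{Application to the extremal functions}\label{Sec2}

We assume $p_+<p^*$ from now on. By \cite[Theorem~2.2]{Vet2}, which relies on~\cite{ElHRak}, the inequality \eqref{Troisi} has extremal functions. Moreover, each of them becomes a solution of \eqref{Eq} after a possible change of sign and a dilation of each coordinate.

Let $u$ solve \eqref{Eq} and put $M:=\int u^{p^*}$. By \eqref{Ham} below, the integrals $\int|\partial_{x_i}u|^{p_i}$ are all equal. Their sum is $M$, by testing the equation with $u$. Hence \eqref{Troisi} reads
\begin{equation}\label{Mass}
\int_{\R^n}u^{p^*}dx\ge M_{\p}:=n^{\sum_i1/p_i}S_{\p},
\end{equation}
with equality if and only if $u$ is extremal. In that case we call $u$ a \emph{ground state}. A ground state is \emph{normalized} if it is symmetric and $u(0)=1$.

\begin{proof}[Proof of Theorem~\ref{Th3}]
By Theorem~\ref{Th2} and \eqref{Mass}, every ground state becomes normalized after a translation and a scaling. The normalized ground state is unique, by Theorem~\ref{Th1} in case (i) and by Theorem~\ref{Th4} in case (ii). It remains to observe that the transformations in the statement preserve equality in \eqref{Troisi}.
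\end{proof}

In particular, in the plane every solution of \eqref{Eq} is extremal, so all nonnegative bubbles carry the same energy.

\section{Preliminary results}\label{Sec3}

We write $u_i:=\partial_{x_i}u$, $p_i':=p_i/(p_i-1)$, $f(t):=t^{p^*-1}$, $F(t):=t^{p^*}/p^*$, and
$$\Phi(\xi):=\sum_i\frac{|\xi_i|^{p_i}}{p_i},\qquad\beta_i(a):=|a|^{p_i-2}a,\qquad\nu_i(a):=|a|^{p_i/2-1}a.$$
To a solution $u$ we associate
$$P:=\{u>0\},\qquad\sigma_i=\sigma_i(u):=\beta_i(u_i),\qquad V_i:=\nu_i(u_i),\qquad H:=\sum_i\frac{V_i^2}{p_i'}.$$
For $a,b$ in a bounded set, we have the elementary inequalities
\begin{equation}\label{Elem}
\begin{gathered}
(\beta_i(a)-\beta_i(b))(a-b)\asymp|\nu_i(a)-\nu_i(b)|^2\asymp(|a|+|b|)^{p_i-2}|a-b|^2,\\
(|a|+|b|)\,|\beta_i(a)-\beta_i(b)|\le C|\nu_i(a)-\nu_i(b)|.
\end{gathered}
\end{equation}
When one coordinate is singled out, we call it $s$, write $x=(s,z)$ with $z\in\R^{n-1}$, and use $s$ as an index too.

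The next lemma is contained in V\'etois~\cite[Theorems~1.1--1.3 and Lemma~3.1]{Vet2}. The variables which do not appear in \cite[Theorem~1.3\,(ii)]{Vet2} are bounded on the support of $u$.

\begin{lemma}\label{LemDecay}
Every solution $u$ of \eqref{Eq} belongs to $W^{1,\infty}(\R^n)\cap L^{p^*-1}(\R^n)$. There is $q\in(p_+,p^*)$ such that, with $1/q_i:=1/p_i-1/q$,
\begin{equation}\label{Decay}
u^q+\sum_i|u_i|^{p_i}\le C\Big(1+\sum_i|x_i|^{q_i}\Big)^{-1}\quad\text{a.e. in }\R^n.
\end{equation}
\end{lemma}

Since $q<p^*$, we have $\sum_i1/q_i<1$. So the right-hand side of \eqref{Decay} is integrable on $\R^n$ and on coordinate hyperplanes. Also
\begin{equation}\label{Level}
|x_i|\le Ct^{-\alpha_i}\quad\text{on }\{u>t\}.
\end{equation}
A nonnegative Lipschitz function which tends to $0$ at infinity, and whose $i$-th derivative is in $L^{p_i}$ for each $i$, belongs to $D^{1,\p}(\R^n)$ by truncation. It may therefore be used as a test function. A \emph{level cutoff} is a smooth function $G:[0,\infty)\to[0,1]$ which vanishes near $0$; then $G(u)$ has compact support in $P$.

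\begin{lemma}\label{LemComp}
If $u$ solves \eqref{Eq}, then $P$ has finitely many connected components, and $u\one_{P'}$ solves \eqref{Eq} for each component $P'$.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(\R^n)$. Testing with $\eta(1-u/\eps)_+$ gives
$$\frac1\eps\int_{\{u<\eps\}}\eta\,\sigma\cdot\nabla u\le\int_{\{0<u<\eps\}}|\sigma||\nabla\eta|\longrightarrow0\quad\text{as }\eps\to0.$$
We may thus test with $\varphi\min(u/\eps,1)\one_{P'}$, where $\varphi\in C_c^\infty(\R^n)$, and let $\eps\to0$. This shows that $u\one_{P'}$ is a solution. Finiteness follows from \eqref{Mass}.
\end{proof}

A line parallel to a coordinate axis is called \emph{regular} if, on its intersection with $P$, the function $u$ is differentiable at every point (as a function on $\R^n$) and all the $V_j$ are locally absolutely continuous.

\begin{lemma}\label{LemReg}
Let $u$ be a solution of \eqref{Eq}.
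\begin{enumerate}
\item[(i)] $V_j\in W^{1,2}_{\loc}(P)$ for all $j$.
\item[(ii)] In each coordinate direction, almost every line is regular.
\item[(iii)] If $u$ is differentiable at $x_0$, then $\|\nabla u-\nabla u(x_0)\|_{L^\infty(B_\rho(x_0))}\to0$ as $\rho\to0$. If also $x_0\in P$ and $u_j(x_0)\ne0$ for all $j$, then $u$ is real analytic near $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_h$ be a difference quotient and $G$ a level cutoff. Apply $\delta_h$ to the equation and test with $G(u)^2\delta_hu$. By \eqref{Elem}, $|u_j\delta_h\sigma_j|\le C|\delta_hV_j|$, and we get
$$\sum_j\int G(u)^2|\delta_hV_j|^2\le C\sum_j\int G(u)|G'(u)||\delta_hV_j|+C.$$
This gives (i). The precise representative of $V_j$ is locally absolutely continuous on almost every line, and it has Lebesgue points outside an $\mathcal H^{n-1}$--null set \cite[Sections~4.7--4.9]{EvaGar}. A common Lebesgue point of the $V_j$ is a Lebesgue point of $\nabla u$, hence a point of differentiability of the Lipschitz function $u$. This gives (ii).

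For (iii), apply Proposition~\ref{PrFlat} to $(u(x_0+\rho\,\cdot)-u(x_0))/\rho$. Under the additional assumptions, the equation is then uniformly elliptic with analytic data near $x_0$, and classical regularity theory applies.
\end{proof}

\begin{lemma}\label{LemStress}
Let $u$ solve \eqref{Eq}, and put $T_{ij}:=u_i\sigma_j-(\Phi(\nabla u)-F(u))\delta_{ij}$. Then $\sum_j\partial_jT_{ij}=0$ in the sense of distributions. For each coordinate $s$,
\begin{gather}
\int_{\R^{n-1}}|u_s|^{p_s}dz=\int_{\R^{n-1}}\big(\Phi(\nabla u)-F(u)\big)dz\quad\text{for a.e. }s,\label{Ham}\\
\frac d{ds}\int_{\R^{n-1}}u\sigma_s\,dz=\int_{\R^{n-1}}\Big(\sum_i|u_i|^{p_i}-u^{p^*}\Big)dz\quad\text{in }\mathcal D'(\R).\label{Vir}
\end{gather}
\end{lemma}

\begin{proof}
By convexity, $u$ minimizes $v\mapsto\int(\Phi(\nabla v)-f(u)v)$ under compactly supported perturbations. Comparing $u$ with $u(x+\eps\xi(x))$, where $\xi\in C_c^\infty(\R^n;\R^n)$, gives the first assertion.

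Next, integrate the identities $\sum_j\partial_jT_{sj}=0$ and $\operatorname{div}(u\sigma)=\sum_i|u_i|^{p_i}-u^{p^*}$ in $z$ against a cutoff $\eta(\varrho/R)$, where $\varrho:=\sum_{j\ne s}|x_j|^{q_j}$. The $j$-th derivative of the cutoff is $O(R^{-1/q_j})$. By \eqref{Decay}, the error terms are therefore at most $C\int_{\{\varrho\ge R\}}\varrho^{-1}dz$, which tends to $0$. Note that $u|\sigma_s|\le C(1+\varrho)^{-1+1/q_s}$ is integrable in $z$. We obtain \eqref{Vir}, and we find that $\int T_{ss}\,dz$ is constant. The constant is $0$ because $T_{ss}\in L^1(\R^n)$.
\end{proof}

\section{The local symmetry}\label{Sec4}

Fix a solution $u$ of \eqref{Eq}, with Lipschitz constant $L$, and a coordinate $s$. A \emph{chord} at $(t,z)$, where $t>0$, is a component of $\{s:u(s,z)>t\}$. Let $\Omega$ be the open set of points of $P$ near which either $u_s\ge c$ a.e.\ or $u_s\le-c$ a.e., for some $c>0$. By Lemma~\ref{LemReg}\,(iii), $\Omega$ contains every point of differentiability at which $u_s\ne0$. A point $x=(s,z)\in\Omega$ is an endpoint of exactly one chord at $(u(x),z)$. We denote the midpoint of this chord by $m(x)$ and its half-length by $X(x)$, so that
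\begin{equation}\label{sm}
s-m=-X\sgn u_s\quad\text{a.e. in }\Omega.
\end{equation}

\begin{lemma}\label{LemLocal}
The function $m$ is locally constant in $\Omega$. Consequently $\iota(s,z):=(2m(s,z)-s,z)$ is a measure-preserving involution of $\Omega$, it is locally a reflection, and $u\circ\iota=u$.
\end{lemma}

We need the following properties of the continuous symmetrization $A\mapsto A^\tau$, $\tau\ge0$, of subsets of $\R$ (Brock~\cite{Bro1,Bro2}). It preserves measure and inclusion, and it maps the interval $(m-X,m+X)$ to $(e^{-\tau}m-X,e^{-\tau}m+X)$. It acts on nonnegative functions through their superlevel sets, so it commutes with truncations. For nonnegative Lipschitz functions $v,w$ supported in $[-R,R]$ and $1\le r\le\infty$,
\begin{equation}\label{CSS}
\|v^\tau-w^\tau\|_r\le\|v-w\|_r,\quad\|(v^\tau)'\|_r\le\|v'\|_r,\quad\|v^\tau-v\|_\infty\le\tau R\|v'\|_\infty.
\end{equation}
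We apply it in the variable $s$ for each fixed $z$. If $v\ge0$ is Lipschitz and compactly supported in $s$, the first two inequalities show that $v^\tau$ is Lipschitz and that
\begin{equation}\label{PS}
\int_\R\Phi(\nabla v^\tau)\,ds\le\int_\R\Phi(\nabla v)\,ds\quad\text{for a.e. }z.
\end{equation}
By considering $(v-\eps)_+$, this extends to $u$ and to its truncations. Put $E(v):=\int_{\R^n}\Phi(\nabla v)$.

\begin{lemma}\label{LemSmall}
We have $E(u)-E(u^\tau)=o(\tau)$ as $\tau\to0$.
\end{lemma}

\begin{proof}
By convexity, the equation, and $\int F(u^\tau)=\int F(u)$,
$$0\le E(u)-E(u^\tau)\le\int f(u)(u-u^\tau)=\int\mathcal B,$$
where
$$\mathcal B:=F(u^\tau)-F(u)-f(u)(u^\tau-u)\le(f(u^\tau)-f(u))(u^\tau-u)\le p^*|F(u^\tau)-F(u)|.$$
Fix $\delta>0$. The set $\{\max(u,u^\tau)>\delta\}$ is bounded uniformly in $\tau$. For small $\tau$, we have $|u^\tau-u|\le C_\delta\tau$ on it, by \eqref{CSS} applied to $(u-\delta/2)_+$. So it contributes $O(\tau^2)$ to $\int\mathcal B$.

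If $A\subset[-R,R]$ is a union of $N$ intervals $A_k$, then $|A\setminus A^\tau|\le\sum_k|A_k\setminus A_k^\tau|\le NR\tau$, and so $|A\triangle A^\tau|\le2NR\tau$. By \eqref{Level} and the area formula, the rest of $\R^n$ contributes at most
\begin{align*}
p^*\int_0^\delta f(t)\,\big|\{u>t\}\triangle\{u^\tau>t\}\big|\,dt&\le C\tau\int_0^\delta\!\!\int t^{p^*-1-\alpha_s}\,\#\{s:u(s,z)=t\}\,dz\,dt\\
&=C\tau\int_{\{u<\delta\}}u^{p^*/p_s'}|u_s|\,dx.
\end{align*}
The last integral tends to $0$ with $\delta$, by H\"older's inequality.
\end{proof}

Where the graph $t=v(s,z)$ of a function decreasing in $s$ is written as $s=b(t,z)$, the energy density $\Phi(\nabla v)\,ds\,dz$ becomes $\Psi(Db)\,dt\,dz$. Here $D:=(\partial_t,\nabla_z)$ and
\begin{equation}\label{Psi}
\Psi(\xi_0,\xi'):=\frac{|\xi_0|^{1-p_s}}{p_s}+\sum_{j\ne s}\frac{|\xi_j|^{p_j}|\xi_0|^{1-p_j}}{p_j},\qquad\xi_0<0.
\end{equation}
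The function $\Psi$ is $C^1$ and strictly convex. Indeed, each term is convex, the first is strictly convex in $\xi_0$, and the sum is strictly convex in $\xi'$.

\begin{proof}[Proof of Lemma~\ref{LemLocal}]
\emph{Step 1.} Let $(a_0,b_0)$ be a chord at $(t_0,z_0)$ with both endpoints in $\Omega$. On a small neighborhood $Q=(t_1,t_2)\times B'$ of $(t_0,z_0)$, it extends to a family of chords $(a(t,z),b(t,z))$ with $a,b$ Lipschitz. These chords stay at a positive distance from the other components of $\{u(\cdot,z)>t_1\}$. We claim that $m:=(a+b)/2$ is constant on $Q$. Put $X:=(b-a)/2$.

Let $v:=\min((u-t_1)_+,t_2-t_1)$. On $\R\times B'$, write $v=v^{(1)}+v^{(2)}$, where $v^{(1)}$ is the part carried by our chords. The support of $v^{(1)}$ lies in one interval of the variable $s$, and that of $v^{(2)}$ lies in two other intervals at a positive distance from it. Hence, for small $\tau$, the symmetrizations of $v^{(1)}$ and $v^{(2)}$ have disjoint supports and add up to $v^\tau$. The energy of $(v^{(1)})^\tau$ on $\R\times B'$ is $e(e^{-\tau})$, where
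$$e(\vartheta):=\int_Q\big(\Psi(DX+\vartheta Dm)+\Psi(DX-\vartheta Dm)\big)\,dt\,dz.$$
We apply \eqref{PS} to $\min(u,t_1)$, to $(u-t_2)_+$, to $v^{(2)}$ for $z\in B'$, and to $v$ for $z\notin B'$. Since $e$ is convex, this gives
$$E(u)-E(u^\tau)\ge e(1)-e(e^{-\tau})\ge(1-e^{-\tau})(e(1)-e(0)).$$
By Lemma~\ref{LemSmall}, $e(1)\le e(0)$. The strict convexity of $\Psi$ forces $Dm=0$, as claimed.

\emph{Step 2.} It remains to show that if one endpoint of a chord is in $\Omega$, then so is the other. Suppose for instance that $u_s\le-c$ near $(b_0,z_0)$. Fix $s_1$ slightly smaller than $b_0$. For $(t,z)$ in a small neighborhood $Q$ as above, let $(a(t,z),b(t,z))$ be the chord containing $s_1$. Then $u_s\le-c$ near $(b(t,z),z)$, and $a$ is increasing and right-continuous in $t$.

Let $z$ correspond to a regular line, so that $u(\cdot,z)$ is $C^1$ where it is positive. By Sard's theorem, $(a(t,z),z)\in\Omega$ for a.e.\ $t$, and then $u_s(a(t,z),z)\ge c$ by Step 1. By right-continuity, this inequality holds for all $t\in(t_1,t_2)$. The inverse function theorem now shows that $a(\cdot,z)$ is $C^1$ with $0<a_t\le1/c$. For any $z'$, inclusion of superlevel sets gives
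$$a(t-L|z-z'|,z)\le a(t,z')\le a(t+L|z-z'|,z)$$
whenever the arguments lie in $Q$. As regular lines are dense, $a$ is locally Lipschitz in $Q$, with constant $1/c$ in $t$. Since $u(a(t,z),z)=t$, we get $u_s\ge c$ a.e.\ near $(a_0,z_0)$.
\end{proof}

\section{The symmetry result}\label{Sec5}

We keep the notation of Section~\ref{Sec4}. Lemma~\ref{LemLocal} still allows several bumps with different midpoints, joined along the set $\{u_s=0\}$. The following estimate will exclude this. Put
$$\mathcal D:=\sum_{j=1}^n\frac{4(p_j-1)}{p_j^2}(\partial_sV_j)^2,\qquad\theta:=\min(1,p_s-1).$$

\begin{lemma}\label{LemLog}
For every level cutoff $G$, there is a constant $C$ such that
\begin{equation}\label{Log}
\int_\Omega\frac{X\,G(u)^2\,\mathcal D}{(|u_s|+\eps)^{1+\theta}}\,dx\le C\log\frac1\eps\qquad\text{for all }\eps\in(0,1/2).
\end{equation}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{Wall}
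\partial_sV_j=0\quad\text{a.e. in }P\cap\{u_s=0\},\text{ for all }j.
\end{equation}
On $\{u_j=0\}$ this is a standard property of Sobolev functions, which covers $j=s$. Near a point of differentiability where $u_j\ne0$, Lemma~\ref{LemReg} shows that $u_j\in W^{1,2}$. There $\partial_ju_s=\partial_su_j$ is in $L^2$, and hence vanishes a.e.\ on $\{u_s=0\}$. This proves \eqref{Wall}.

Let $\Gamma(r):=(|r|+\eps)^{-\theta}$, $B(r):=\int_0^r\Gamma\beta_s'$, and $g:=G^2$. Let $\delta_h$ be the difference quotient in $s$, with $h>0$. We apply $\delta_h$ to the equation and test with $s\,g(u)\Gamma(\delta_hu)$:
\begin{multline}\label{Discrete}
\int sg(u)\Gamma'(\delta_hu)\sum_j\delta_h\sigma_j\,\delta_hu_j+\int sg'(u)\Gamma(\delta_hu)\sum_ju_j\delta_h\sigma_j\\
+\int g(u)\Gamma(\delta_hu)\,\delta_h\sigma_s=\int sg(u)\Gamma(\delta_hu)\,\delta_hf(u).
\end{multline}
Let $h\to0$. By \eqref{Elem}, $\delta_h\sigma_j\,\delta_hu_j$ and $u_j\delta_h\sigma_j$ are bounded multiples of $(\delta_hV_j)^2$ and $\delta_hV_j$. The multipliers converge a.e.\ on $\{u_j\ne0\}$, and $\partial_sV_j=0$ a.e.\ elsewhere. So the two sums in \eqref{Discrete} converge in $L^1_{\loc}(P)$ to $\mathcal D$ and $\partial_sH$. By \eqref{Wall}, the jump of $\Gamma'$ at $0$ plays no role.

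For the third integral, we use the bound
\begin{equation}\label{Dom}
|\delta_hu|\,|\delta_h\sigma_s|(s,z)\le\frac Ch\int_s^{s+h}|\partial_sV_s|(s',z)\,ds'.
\end{equation}
To see it, let $K$ be the maximum of $|u_s|$ on the segment, so that $|\delta_hu|\le K$. If $K$ is at most twice the sum of the values of $|u_s|$ at the endpoints, use \eqref{Elem}. Otherwise $V_s$ oscillates by at least $cK^{p_s/2}$ on the segment, while the left-hand side of \eqref{Dom} is at most $CK^{p_s}/h$. By \eqref{Dom} and dominated convergence,
$$(\Gamma(\delta_hu)-\Gamma(0))\,\delta_h\sigma_s\longrightarrow\partial_s\big(B(u_s)-\Gamma(0)\sigma_s\big)\quad\text{in }L^1_{\loc}(P).$$
Here $B(u_s)-\Gamma(0)\sigma_s$ is a $C^1$ function of $V_s$. Since $\delta_h\sigma_s\to\partial_s\sigma_s$ when tested against the Lipschitz function $g(u)$, the limit of \eqref{Discrete} is
\begin{equation}\label{Limit}
\int s\Big[g(u)\Gamma'(u_s)\mathcal D+g'(u)\Gamma(u_s)\partial_sH-g(u)\Gamma(u_s)f'(u)u_s\Big]=\int g'(u)u_sB(u_s).
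\end{equation}

The bracket vanishes a.e.\ outside $\Omega$ by \eqref{Wall}, and it is odd under $\iota$. Since $m\circ\iota=m$, we may replace the factor $s$ by $s-m$. We then use \eqref{sm}. The first term becomes $\theta$ times the left-hand side of \eqref{Log}, and the third becomes nonnegative. Since $|\partial_sH|\le C\mathcal D^{1/2}$, the absolute value of the second is at most half of the first plus
$$C\int_\Omega XG'(u)^2(|u_s|+\eps)^{1-\theta}\le C.$$
Finally $|B(u_s)|\le C\log(1/\eps)$, because $\theta\le p_s-1$.
\end{proof}

\begin{lemma}\label{LemLines}
\begin{enumerate}
\item[(i)] Let $p_s\le2$. For almost every line $\ell$ in the direction of $s$, the function $u_s$ has exactly one zero in each component of $\ell\cap P$. It is positive before this zero and negative after it.
\item[(ii)] Let $p_j\le2<p_s$. For almost every line $\ell$ in the direction of $x_j$, the function $\sgn u_s$ is constant on each component of $\ell\cap P$.
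\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), put $W:=V_s$ and $\partial:=\partial_s$. In case (ii), put $W:=u_s$ and $\partial:=\partial_j$. In the latter case $u_j$ is a Lipschitz function of $V_j$, so $|\partial_ju_s|^2=|\partial_su_j|^2\le C\mathcal D$. In both cases, \eqref{Log} gives, after renaming $\eps$,
$$\int_\Omega XG(u)^2\big|\partial\log(|W|+\eps)\big|^2dx\le C\log\frac1\eps.$$
Take a sequence of level cutoffs $G_k$ equal to $1$ on $[1/k,\infty)$. By Fatou's lemma, almost every line $\ell$ is regular and satisfies, for all $k$,
\begin{equation}\label{LineLog}
\liminf_{\eps\to0}\frac1{\log(1/\eps)}\int_{\ell\cap\Omega}XG_k(u)^2\big|\partial\log(|W|+\eps)\big|^2<\infty.
\end{equation}
Let $J$ be a component of $\ell\cap P\cap\{u_s\ne0\}$. Then $J\subset\Omega$, and $m$ is constant on $J$. Suppose that an endpoint of $J$ lies in $P$ and that $X=|s-m|$ does not tend to $0$ there. Since $W$ vanishes at this endpoint, the Cauchy--Schwarz inequality bounds the integral in \eqref{LineLog} from below by $c\log^2(1/\eps)$ for large $k$. This is impossible.

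In case (ii), $X$ is a positive constant on $J$. So $J$ has no endpoint in $P$, which is the assertion. In case (i), suppose for instance that $u_s<0$ on $J=(c,d)$. Then $m\le c$ and $(c,z)\in P$. Hence $c=m$, and $d$ is an endpoint of the component of $\ell\cap P$. By Lemma~\ref{LemLocal}, this component is $\iota(J)\cup\{m\}\cup J$. Every component of $\ell\cap P$ contains some $J$, since $u$ tends to $0$ at its ends.
\end{proof}

\begin{lemma}\label{LemGlobal}
Assume that $P$ is connected. Assume that for a.e.\ $z$, on each component of $\{u(\cdot,z)>0\}$, we have $u_s>0$ a.e.\ to the left of some point and $u_s<0$ a.e.\ to the right of it. Then there is $\lambda\in\R$ such that $u(2\lambda-s,z)=u(s,z)$ in $\R^n$ and $(s-\lambda)u_s<0$ a.e.\ in $P$.
\end{lemma}

\begin{proof}
Consider such a component on a regular line. The endpoints $a(t),b(t)$ of its chords are locally absolutely continuous, being inverses of monotone functions whose derivative is nonzero a.e. By Lemma~\ref{LemLocal} and Sard's theorem, $(a+b)'=0$ a.e. So $m$ is constant on this component, and $u(\cdot,z)$ is symmetric there about $m$.

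Given $(s_0,z_0)\in P$, choose $s_1<s_0<s_2$, a ball $B'\ni z_0$ and a level $t_0$ such that $[s_1,s_2]\times B'\subset P$ and $u(s_1,z),u(s_2,z)<t_0<u(s_0,z)$ for $z\in B'$. Then a.e.\ in $[s_1,s_2]\times B'$, the function $m$ coincides with the locally Lipschitz function
$$\lambda(z):=\int_{s_1}^{s_2}s\,(u-t_0)_+ds\Big/\int_{s_1}^{s_2}(u-t_0)_+ds.$$
For $j\ne s$, the derivative $\partial_j\lambda$ is a multiple of $\int_{s_1}^{s_2}(s-\lambda)u_j\one_{\{u>t_0\}}ds$, which vanishes because $u_j\circ\iota=u_j$. Thus $m$ is a.e.\ constant near each point of $P$, and hence in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By Lemma~\ref{LemComp}, we may assume that $P$ is connected. Lemmas~\ref{LemLines}\,(i) and~\ref{LemGlobal} give the conclusion in every direction with $p_i\le2$. Suppose that one direction $s$ remains, with $p_s>2$. By the symmetry in the other directions, the slices $\{z:u(s,z)>0\}$ are star-shaped. They are nonempty for $s$ in an open interval $\Sigma$. By Lemma~\ref{LemLines}\,(ii), there is a measurable function $\omega:\Sigma\to\{-1,0,1\}$ such that $\sgn u_s(s,z)=\omega(s)$ a.e.\ in $P$.

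Let $I$ be the Lipschitz representative of $s\mapsto\int u\sigma_s\,dz$. Since $\sum_i|u_i|^{p_i}\le p_+\Phi(\nabla u)$, the identities \eqref{Ham} and \eqref{Vir} give
\begin{equation}\label{Iprime}
I'(s)\le p_+\int|u_s|^{p_s}dz-\Big(1-\frac{p_+}{p^*}\Big)\int u^{p^*}dz.
\end{equation}
Call $s_0\in\Sigma$ a transition point if each of its neighborhoods meets both $\{\omega\ge0\}$ and $\{\omega\le0\}$ in a set of positive measure. For $0\le\eta\in C_c^\infty(\R^{n-1})$, the equation shows that
$$s\longmapsto\int\eta\,\sigma_s\,dz=\omega(s)\int\eta\,|u_s|^{p_s-1}dz$$
has a Lipschitz representative. This representative vanishes at a transition point $s_0$. So $u_s(s,\cdot)\to0$ locally in measure as $s\to s_0$ outside a null set. By \eqref{Decay} and dominated convergence, $I(s_0)=0$ and $\int|u_s|^{p_s}dz\to0$. Then \eqref{Iprime} gives $I'<0$ near $s_0$. Hence $\omega=1$ a.e.\ just before $s_0$, and $\omega=-1$ a.e.\ just after it.

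Near any other point of $\Sigma$, $\omega$ is a.e.\ equal to a nonzero constant. It follows that there is at most one transition point. There is at least one, since $u$ tends to $0$ at infinity. Lemma~\ref{LemGlobal} now applies.
\end{proof}

\section{The classification in the plane}\label{Sec6}

In this section, $n=2$ and $p_1\le p_2$, so that $p_1<2$. Every symmetric solution $u$ is positive. Indeed, by the strong maximum principle of V\'etois~\cite{Vet1}, if $u$ vanishes at a point, then it vanishes on the line through this point in the direction of $x_1$. So $P=\R\times(-b,b)$ with $b\le\infty$. If $b<\infty$, we test the equation with a cutoff $\eta(x_1/R)$ and let $R\to\infty$. Since $\sigma_1\to0$ at infinity, we get $\int f(u)=0$, which is absurd.

In the next three lemmas, $u$ and $v$ are symmetric solutions and $w:=u-v$. A \emph{nodal domain} is a component of $\{w\ne0\}$. The first lemma rests on the convexity of $\Psi$, which also underlies Steiner symmetrization (see Cianchi--Fusco~\cite{CiaFus}).

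\begin{lemma}\label{LemAxes}
Every nodal domain meets both coordinate axes.
\end{lemma}

\begin{proof}
Otherwise, we may assume that a component $O$ of $\{u>v\}$ lies in $\{s>0\}$, where $s$ is one of the coordinates. Put $\widetilde v:=v+w\one_O$. Each function $y\in\{u,v,\widetilde v\}$ is positive and Lipschitz, tends to $0$ at infinity, and satisfies $y_s<0$ a.e.\ in $\{s>0\}$. Define
$$X_y(t,z):=|\{s>0:y(s,z)>t\}|,\qquad\mathcal G_y:=\{(t,z):0<t<y(0,z)\}.$$
Up to null sets, the Lipschitz map $(s,z)\mapsto(y,z)$ is a bijection from $\{s>0\}$ to $\mathcal G_y$, with Jacobian $|y_s|>0$. For $\varphi\in C_c^1(\{t>0\})$, Fubini's theorem gives
$$\int X_y\,D\varphi\,dt\,dz=\int_{\{s>0\}}\varphi(y,z)\,(1,-y_z)\,ds\,dz.$$
Hence $X_y\in W^{1,1}_{\loc}(\{t>0\})$, and $DX_y=(1,-y_z)/y_s$ at corresponding points. By \eqref{Psi}, it follows that $\nabla\Psi(DX_u)=(H,\sigma_z)$. In particular, this field is bounded.

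For $\varphi\in C_c^1(\mathcal G_u)$, we test the identity $\sum_j\partial_jT_{sj}=0$ with $\varphi(u,z)\one_{\{s>0\}}$ and obtain
$$\int_{\{s>0\}}u_s\big[(H+F(u))\varphi_t+\sigma_z\varphi_z\big]ds\,dz=0.$$
We change variables and subtract the same identity for $v$. The terms with $F(t)$ cancel, so
\begin{equation}\label{Mono}
\int\big(\nabla\Psi(DX_u)-\nabla\Psi(DX_v)\big)\cdot D\varphi\,dt\,dz=0
\end{equation}
for $\varphi\in C_c^1(\mathcal G_u\cap\mathcal G_v)$. By a small translation in $t$ and a mollification, \eqref{Mono} extends to all $\varphi\in W^{1,1}$ which have compact support in $\{t>0\}$ and vanish outside $\mathcal G_u\cap\mathcal G_v$.

Let $\phi:=X_{\widetilde v}-X_v\ge0$. It vanishes outside $\mathcal G_u\cap\mathcal G_v$, because $\widetilde v=u$ in $O$ and $\widetilde v=v$ on $\{s=0\}$. If $\phi(t,z)>0$, then the segment $(X_v,X_u)\times\{z\}$, which lies in $\{u>v\}$, meets $O$. So it lies in $O$, and $\phi=X_u-X_v$ at $(t,z)$.

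Take $\varphi=\min(\phi,1)\chi(t/\eps)$ in \eqref{Mono}, where $\chi$ increases from $0$ on $[0,1/2]$ to $1$ on $[1,\infty)$. The term containing $\chi'$ is bounded by
$$\frac C\eps\int_{\{u<\eps\}}H|u_s|\,dx$$
plus the same expression for $v$. Testing \eqref{Eq} with $\min(u,\eps)$ gives $\int_{\{u<\eps\}}H\le\eps\int f(u)$. Moreover $\|u_s\|_{L^\infty(\{u<\eps\})}\to0$, by \eqref{Decay} and the positivity of $u$. So this term tends to $0$, and
$$\int_{\{0<\phi<1\}}\big(\nabla\Psi(DX_u)-\nabla\Psi(DX_v)\big)\cdot(DX_u-DX_v)\,dt\,dz=0.$$
By strict convexity, $\min(\phi,1)$ is constant in $\{t>0\}$. It vanishes for large $t$. Hence $\widetilde v=v$ and $O=\emptyset$, a contradiction.
\end{proof}

By Lemma~\ref{LemAxes}, every nodal domain $O$ is invariant under both coordinate reflections. It therefore contains a Jordan curve $\gamma_O$ surrounding the origin. This is clear if $0\in O$. Otherwise, we reflect a simple arc of $O$ joining the two axes through the open first quadrant. Disjoint Jordan curves around the origin are nested. So the nodal domains are totally ordered by
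$$O'\prec O\quad\Longleftrightarrow\quad O'\ne O\text{ and }O'\text{ lies inside }\gamma_O,$$
and this order does not depend on the choice of the curves. We define the signed measure $\mu:=(f(u)-f(v))\,dx$, whose density has the sign of $w$, and we put
$$\mu^-(O):=\sum_{O'\prec O}\mu(O'),\qquad\mu^+(O):=\mu^-(O)+\mu(O).$$
These numbers are the fluxes through the inner and outer boundaries of $O$. The next lemma replaces Hopf's lemma. As in Guedda--V\'eron~\cite{GueVer}, it exploits the monotonicity of $f$.

\begin{lemma}\label{LemFlux}
Let $O$ be a nodal domain in which $w>0$. If $0\notin O$, then $\mu^-(O)<0$. If $O$ is bounded, then $\mu^+(O)>0$. The opposite inequalities hold if $w<0$ in $O$.
\end{lemma}

\begin{proof}
Let $0<\eps<\min_{\gamma_O}w$ and $\psi:=\min(w/\eps,1)\one_O$. Let $\varphi^-$ equal $1-\psi$ inside $\gamma_O$ and $0$ outside. Let $\varphi^+$ equal $1$ inside $\gamma_O$ and $\psi$ outside. Under the respective assumptions, $\varphi^\pm$ is Lipschitz, compactly supported and nonconstant. Almost everywhere, its gradient is either $0$ or $\pm\nabla w/\eps$. By strict monotonicity of the $\beta_i$,
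$$\pm\int\varphi^\pm d\mu=\pm\int(\sigma(u)-\sigma(v))\cdot\nabla\varphi^\pm>0.$$
Since $\mu^-(O)\le\int\varphi^-d\mu$ and $\int\varphi^+d\mu\le\mu^+(O)$, the lemma follows.
\end{proof}

We record two consequences of Lemma~\ref{LemFlux}.
\begin{enumerate}
\item[(a)] A nodal domain which does not contain $0$ is preceded by one of the opposite sign.
\item[(b)] Between two nodal domains of the same sign, there is one of the opposite sign.
\end{enumerate}

\begin{lemma}\label{LemFinite}
If $w(0)\ne0$, then every ball contains only finitely many nodal domains.
\end{lemma}

\begin{proof}
Suppose that $p_2\le2$. For a nodal domain $O$ contained in a given ball, we test with $w\one_O$. By \eqref{Elem} and the Poincar\'e inequality,
$$c\int_O|\nabla w|^2\le\int_O(f(u)-f(v))w\le C\int_Ow^2\le C|O|\int_O|\nabla w|^2.$$
So $|O|$ is bounded from below, which suffices.

Suppose that $p_2>2$, and choose $\rho$ such that $w\ne0$ in $B_\rho(0)$. By Lemmas~\ref{LemReg} and~\ref{LemLines}, there is $c\in(0,\rho/2)$ such that $u$ and $v$ are differentiable, with nonzero partial derivatives, at every point of the half-line $(0,\infty)\times\{c\}$. By Lemma~\ref{LemReg}\,(iii), $w$ is analytic along this half-line. It does not vanish near the initial point, so it has finitely many zeros in any ball. For each nodal domain $O$ which does not contain $B_\rho(0)$, the curve $\gamma_O$ surrounds $B_\rho(0)$ and therefore meets the half-line.
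\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Solutions exist by Section~\ref{Sec2}. By Theorem~\ref{Th2} and the positivity of symmetric solutions, each solution is a translate of a symmetric one. After scaling, it thus suffices to show that two symmetric solutions with $u(0)=v(0)$ coincide.

Suppose that they do not, and put $w^\lambda:=u-\Sc_\lambda v$. Choose a Jordan curve $\gamma$ around $0$ on which $w^1\ne0$. Then $w^\lambda\ne0$ on $\gamma$ for all $\lambda$ in an open interval $\Lambda\ni1$. Let $N(\lambda)$ be the number of nodal domains of $w^\lambda$ which precede the one containing $\gamma$. Since $w^1(0)=0$, property (a) gives $N(1)=\infty$. Lemma~\ref{LemFinite} gives $N(\lambda)<\infty$ for $\lambda\ne1$. We reach a contradiction by showing that each set $\{N\le k\}$ is closed and open in $\Lambda$.

\emph{Closedness.} Let $N(\lambda_0)>k$. By (b), there are at least $k+2$ nested curves around $0$, the outermost being $\gamma$, on which $w^{\lambda_0}$ has alternating signs. These signs persist for $\lambda$ near $\lambda_0$. The curves then lie in distinct nodal domains of $w^\lambda$, so $N(\lambda)>k$.

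\emph{Openness.} Let $N(\lambda_0)=l<\infty$, and let $O_0\prec\dots\prec O_l$ be the corresponding nodal domains, with $\gamma\subset O_l$. By (a) and (b), $0\in O_0$ and the signs alternate. For $\lambda$ near $\lambda_0$, the curves $\gamma_{O_j}$ lie in distinct nodal domains $O_0^\lambda\prec\dots\prec O_l^\lambda$ of $w^\lambda$. Any given compact subset of $O_j$ lies in $O_j^\lambda$ when $\lambda$ is close enough to $\lambda_0$. In particular, $0\in O_0^\lambda$ and $\gamma\subset O_l^\lambda$.

Let $\mu_\lambda$ be the measure associated with $w^\lambda$. As $\lambda\to\lambda_0$, dominated convergence gives $\mu_\lambda(O_j^\lambda)\to\mu_{\lambda_0}(O_j)$ for $j<l$. It also shows that the union of all the other nodal domains preceding $O_l^\lambda$ has $|\mu_\lambda|$--measure $o(1)$. Any such domain $O$ satisfies $O_j^\lambda\prec O\prec O_{j+1}^\lambda$ for some $j<l$, and hence
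$$\mu_\lambda^-(O)=\mu_{\lambda_0}^+(O_j)+o(1),\qquad\mu_\lambda^+(O)=\mu_{\lambda_0}^+(O_j)+o(1),$$
uniformly in $O$. By Lemma~\ref{LemFlux}, $\mu_{\lambda_0}^+(O_j)\ne0$, while the two left-hand sides have opposite signs. So no such $O$ exists for $\lambda$ near $\lambda_0$, and $N(\lambda)=l$.
\end{proof}

\section{The uniqueness result in higher dimensions}\label{Sec7}

\begin{theorem}\label{Th4}
Let $n\ge3$ and $1<p\le2$. If $p_+\le2$ and $\p$ is close enough to $(p,\dots,p)$, then there is only one normalized ground state.
\end{theorem}

For $\p=(p,\dots,p)$, a ground state has equal integrals $\int|u_i|^p$. By the inequality of arithmetic and geometric means, it is therefore extremal for the Sobolev inequality with the $\ell^p$--norm of the gradient. By the description of the equality cases in~\cite{CNV}, the only normalized ground state is then
$$U:=\Big(1+b\sum_i|x_i|^{p'}\Big)^{-\frac{n-p}p},\qquad\text{where }n\Big(\frac{n-p}{p-1}\,b\Big)^{p-1}=1.$$
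We put $Z:=\partial_\lambda\Sc_\lambda U|_{\lambda=1}$. The proof of Theorem~\ref{Th4} requires two lemmas.

\begin{lemma}\label{LemConv}
Consider a sequence of exponents $\p\to(p,\dots,p)$ and of corresponding normalized ground states $u$. Then the functions $u$ are uniformly Lipschitz, $u\to U$ locally uniformly, $\nabla u\to\nabla U$ locally in measure, and $\int_{\{|x|>R\}}u^{p^*}\to0$ as $R\to\infty$, uniformly along the sequence.
\end{lemma}

\begin{proof}
We have $0\le u\le1$. Suppose that $K:=\max_i\|u_i\|_\infty^{p_i}\to\infty$ along a subsequence. For any $x^0$, the function
$$\widetilde u(x):=K^{-1}u\big(x^0+(K^{1/p_1'}x_1,\dots,K^{1/p_n'}x_n)\big)$$
satisfies $|\Delta_{\p}\widetilde u|\le1$, $|\widetilde u|\le1/K$ and $\max_i\|\widetilde u_i\|_\infty=1$. As $x^0$ is arbitrary, this contradicts Proposition~\ref{PrFlat} with $\ell=0$.

So a subsequence converges locally uniformly to a function $u^\infty$, which is even in each variable and satisfies $u^\infty(0)=1$. Testing with $\eta(u-u^\infty)$, for cutoffs $\eta$, shows that the gradients converge locally in measure. The constant $S_{\p}$ is an infimum of continuous functions of $\p$, so $\limsup M_{\p}\le M_{(p,\dots,p)}$. By Fatou's lemma, $u^\infty$ has finite energy, and it solves \eqref{Eq} with equal exponents. By \eqref{Mass}, it is a ground state and the integrals $\int u^{p^*}$ converge to that of $u^\infty$. Thus $u^\infty=U$, and no mass escapes to infinity.
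\end{proof}

\begin{lemma}\label{LemGap}
Let $\p=(p,\dots,p)$, and let $\phi=U\psi\in W^{1,2}_{\loc}(\R^n)$ be even in each variable. Assume that $\int\psi^2(U^{p^*}+\sum_j|U_j|^p)<\infty$, that $\int U^{p^*}\psi=0$, and that
\begin{equation}\label{Quad}
(p-1)\sum_j\int|U_j|^{p-2}\phi_j^2\le(p^*-1)\int U^{p^*-2}\phi^2.
\end{equation}
Then $\phi$ is a multiple of $Z$.
\end{lemma}

\begin{proof}
We have $\phi_j^2=U^2\psi_j^2+U_j\partial_j(U\psi^2)$. We test the equation of $U$ with $U\psi^2\chi(U/\eps)$, where $\chi$ is as in the proof of Lemma~\ref{LemAxes}, and let $\eps\to0$. Then \eqref{Quad} becomes
$$(p-1)\sum_j\int U^2|U_j|^{p-2}\psi_j^2\le(p^*-p)\int U^{p^*}\psi^2.$$
Put $\zeta_j:=b|x_j|^{p'}$ and $\tau:=\sum_j\zeta_j$. In these variables, $U^{p^*}dx$ is proportional to $(1+\tau)^{-n}\prod_j\zeta_j^{1/p'-1}d\zeta$. Let $\E$ denote the mean for this measure. A direct computation turns the last inequality into
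\begin{equation}\label{Quad2}
\E\Big[(1+\tau)^2\sum_j\zeta_j\psi_{\zeta_j}^2\Big]\le n\,\E[\psi^2].
\end{equation}

The reverse inequality follows from the spectral gap of the Dirichlet distribution (see Stannat~\cite{Sta} and Miclo~\cite{Mic}). We include the argument. Let $\gamma_0,\dots,\gamma_n$ be independent Gamma variables with parameters $n/p,1/p',\dots,1/p'$. Then $\zeta_j=\gamma_j/\gamma_0$ has the above law and is independent of $T:=\sum_{j=0}^n\gamma_j$. Moreover $\E[T]=n$ and $\E[T^2]=n(n+1)$. For weakly differentiable $h\in L^2$,
\begin{equation}\label{Gamma}
\Var h\le\E\sum_{j=0}^n\gamma_j(\partial_{\gamma_j}h)^2,
\end{equation}
with equality only if $h$ is affine. Indeed, in one variable, with density $\rho$ and distribution function $R$, we have $\Var h=\iint k(x,y)h'(x)h'(y)$, where $k:=R(\min(x,y))(1-R(\max(x,y)))>0$ and $\int k(x,y)\,dy=x\rho(x)$. The Cauchy--Schwarz inequality gives this case, and the general case follows by tensorization of the variance.

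Applying \eqref{Gamma} to $h=T\psi(\zeta)$, and then the Cauchy--Schwarz inequality, we get
$$n\,\E[\psi^2]\le\E\Big[(1+\tau)\Big(\sum_j\zeta_j\psi_{\zeta_j}^2+\Big(\sum_j\zeta_j\psi_{\zeta_j}\Big)^2\Big)\Big]\le\E\Big[(1+\tau)^2\sum_j\zeta_j\psi_{\zeta_j}^2\Big].$$
By \eqref{Quad2}, both inequalities are equalities. The first gives $\psi=(c_0+\sum_jc_j\zeta_j)/(1+\tau)$, and the second gives $c_1=\dots=c_n$. Since $\E[\psi]=0$, $\psi$ is a multiple of $1-p'\tau/(1+\tau)=Z/U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
Suppose that there are distinct normalized ground states $u,v$ along a sequence $\p\to(p,\dots,p)$ with $p_+\le2$. We omit the index of the sequence; all constants are independent of it. Fix $\eta\in C_c(\R^n)$ with $\int\eta Z\ne0$. By Lemma~\ref{LemConv} and the intermediate value theorem, we can replace $v$ by $\Sc_\lambda v$, with $\lambda\to1$, so that $w:=u-v$ satisfies $\int\eta w=0$. Comparing the values at the origin shows that we still have $w\not\equiv0$.

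Put $y:=u+v$ and $\vartheta:=w/y$, with $\vartheta:=0$ where $y=0$. Since $u_j$ and $v_j$ have the same sign, \eqref{Elem} gives
\begin{equation}\label{Energy}
\begin{gathered}
\mathcal E:=\int(\sigma(u)-\sigma(v))\cdot\nabla w=\int(f(u)-f(v))w,\\
\mathcal E\asymp\sum_j\int_{\{y>0\}}|y_j|^{p_j-2}w_j^2\asymp\int\vartheta^2y^{p^*}.
\end{gathered}
\end{equation}
Testing the sum of the two equations with $w^2/y$ gives $\int(\sigma(u)+\sigma(v))\cdot(2\vartheta\nabla w-\vartheta^2\nabla y)\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Hardy}
\sum_j\int\vartheta^2|y_j|^{p_j}\le C\mathcal E.
\end{equation}

We now control $w$ at infinity; compare Figalli--Zhang~\cite{FigZha} in the isotropic case. For $t_0>0$, put $\delta:=\sup_{t\le t_0}(t^{p^*}|\{y>t/2\}|)^{1/n}$. By Lemma~\ref{LemConv}, $\delta\to0$ uniformly as $t_0\to0$. For $t\le t_0$, let $g:=w^2\chi_0(y/t)$, where $0\le\chi_0\in C_c^\infty(1/2,4)$ equals $1$ on $[1,2]$. We use H\"older's inequality, the inequality $\|g\|_{n/(n-1)}\le\prod_j\|g_j\|_1^{1/n}$, and $\sum_j\alpha_j=p^*$. They give
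$$t^{p^*-2}\|g\|_1\le\delta\sum_jt^{p^*-2-\alpha_j}\|g_j\|_1\le C\delta\sum_j\int_{\{t/2<y<4t\}}y^{p^*/p_j'}\big(|\vartheta||w_j|+\vartheta^2|y_j|\big).$$
Since $p_j\le2$, Young's inequality bounds the last integrand by
$$C\big(|y_j|^{p_j-2}w_j^2+\vartheta^2y^{p^*}+\vartheta^2|y_j|^{p_j}\big).$$
We sum over $t=2^{-l}t_0$, $l\ge0$, and use \eqref{Energy} and \eqref{Hardy}:
\begin{equation}\label{Tail}
\int_{\{y<t_0\}}\vartheta^2y^{p^*}\le C\delta\,\mathcal E.
\end{equation}
For fixed $t_0$, the sets $\{y\ge t_0\}$ are uniformly bounded, because $y\to2U$ locally uniformly and $y$ is nonincreasing in each $|x_j|$.

The functions $y_j$ are uniformly bounded and $p_j\le2$. So \eqref{Energy} shows that $w/\sqrt{\mathcal E}$ is bounded in $W^{1,2}_{\loc}(\R^n)$. A subsequence converges to some $\phi$, weakly in this space and strongly in $L^2_{\loc}$. We pass to the limit in the two expressions of $\mathcal E$, using Lemma~\ref{LemConv}, lower semicontinuity for the first, and \eqref{Tail} for the second. With $p^*$ now standing for $np/(n-p)$, we obtain
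$$(p-1)\sum_j\int|U_j|^{p-2}\phi_j^2\le1=(p^*-1)\int U^{p^*-2}\phi^2.$$
Since $u$ and $v$ are ground states, $\int(F(u)-F(v))=0$. Together with \eqref{Tail} and the Cauchy--Schwarz inequality, this yields $\int U^{p^*-1}\phi=0$. By \eqref{Hardy} and Fatou's lemma, the remaining assumption of Lemma~\ref{LemGap} holds. So $\phi$ is a nonzero multiple of $Z$, which contradicts $\int\eta\phi=0$.
\end{proof}

\appendix

\section{Gradient estimate for flat solutions}\label{App}

The following proposition is related to the small perturbation theorem of Savin~\cite{Sav}, but it requires no ellipticity at the slope of the affine function. See Lacombe~\cite{Lac} for results of a similar nature in the plane.

\begin{proposition}\label{PrFlat}
For all $L\ge2$ and $\eps>0$, there is $\delta=\delta(n,L,\eps)>0$ with the following property. Let $1+1/L\le p_i\le L$ for all $i$, and let $v$ satisfy $|\nabla v|\le L$ and $|\Delta_{\p}v|\le L$ in $B_1$. If $|v-\ell|\le\delta$ in $B_1$ for an affine function $\ell$, then $|\nabla v-\nabla\ell|\le\eps$ a.e.\ in $B_{1/2}$.
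\end{proposition}

\begin{proof}
Let $k(r,\rho):=\inf_{x\in B_\rho}(v(x+re_1)-v(x))/r$ and $\kappa:=1/(4L-4)$. We claim that for $1/2\le\rho\le3/4$ and small $r$,
\begin{equation}\label{Step}
k(r,\rho-\sqrt r)\ge k(2r,\rho)-Cr^\kappa.
\end{equation}
Let $w:=(rk(2r,\rho)+v-v(\cdot+re_1))_+$, so that $w\le2Lr$. Let $\eta$ be a cutoff supported in $B_\rho$, equal to $1$ on $B_{\rho-\sqrt r}$, with $|\nabla\eta|\le C/\sqrt r$. Put $\omega:=\eta w$. By definition of $k(2r,\rho)$, we have $\omega(x)\omega(x+re_1)=0$ for all $x\in\R^n$.

Let $N\ge2$ and $M:=N-1+L$. The function $h:=\omega^{M/L}$ satisfies $h\le|h-h(\cdot+re_1)|$, and so
\begin{equation}\label{Poinc}
\int\omega^M\le Cr^L\int\omega^{N-1}|\partial_1\omega|^L.
\end{equation}
We test the difference of the equations of $v$ and $v(\cdot+re_1)$ with $w^N\eta^M$. The functions $\beta_i(v_i)$ are bounded, and $(\beta_1(a)-\beta_1(b))(a-b)\ge c|a-b|^L$ for $|a|,|b|\le L$. We discard the nonnegative terms from the other directions. Since $M-1\ge N$, this gives
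$$\int\omega^{N-1}|\eta\,\partial_1w|^L\le Cr^{-1/2}\int\omega^N.$$
Moreover $|w\,\partial_1\eta|\le C\sqrt r$. With $A:=\|\omega\|_M$, we deduce from \eqref{Poinc} and H\"older's inequality that
$$A^L\le Cr^{L-1/2}A+Cr^{3L/2},\qquad\text{and hence}\qquad A\le Cr^{1+2\kappa}.$$
As $|\nabla\omega|\le C$, we have $\|\omega\|_\infty^{M+n}\le CA^M$. For a large $N=N(n,L)$, this gives $\omega\le Cr^{1+\kappa}$, which is \eqref{Step}.

We iterate \eqref{Step} over the scales $2^{-l}r$, $l\ge1$. For small $r$, we obtain
$$v_1\ge k(r,3/4)-Cr^\kappa\ge\ell_1-\frac{2\delta}r-Cr^\kappa\quad\text{a.e. in }B_{1/2}.$$
The same argument applies to $-v$ and to the other coordinates. It remains to choose first $r$ and then $\delta$.
\end{proof}

\end{document}
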